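\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lemm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}
\newtheorem{exam}[equation]{Example}

\def\Q{{\mathbf Q}} \def\Z{{\mathbf Z}} \def\N{{\mathbf N}} \def\F{{\mathbf F}}
\def\A{{\mathbf A}} \def\B{{\mathbf B}} \def\PP{{\mathbf P}} \def\T{{\mathbf T}}
\def\O{{\mathscr O}} \def\G{{\mathscr G}}
\def\sA{{\mathscr A}} \def\sB{{\mathscr B}} \def\sD{{\mathscr D}} \def\sH{{\mathscr H}}
\def\sI{{\mathscr I}} \def\sL{{\mathscr L}} \def\sM{{\mathscr M}} \def\sP{{\mathscr P}}
\def\sU{{\mathscr U}} \def\sV{{\mathscr V}} \def\sY{{\mathscr Y}} \def\sZ{{\mathscr Z}}
\def\oB{\mathring{\mathbf B}}
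\def\bk{{\mathbf k}} \def\gm{{\mathfrak m}}
\def\Car{{\mathsf C}}
\def\hW{\widehat W} \def\tom{\widetilde\omega}
\newcommand{\eet}{\textup{\'et}}
\newcommand{\proet}{\textup{pro\'et}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Rlim}{\mathrm{R}^1\varprojlim\nolimits}

\begin{document}
\title[Integral cohomology of linearly convex domains]
{On the integral cohomology of balls\\ and of linearly convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the geometric $p$-adic \'etale cohomology, with integral coefficients, of the complement of an arbitrary family of hyperplanes in the rigid analytic projective space. Up to classes that vanish on every affinoid, it is the group of logarithmic differential forms. For the open ball (in any dimension), this group is a product of copies of the Witt vectors $W(\O_C)$.
\end{abstract}
\maketitle

\section*{Introduction}
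Throughout, $K$ is a complete discretely valued extension of $\Q_p$ with perfect residue field $k$, $C$ is the completion of an algebraic closure $\overline K$, and $\G_K={\rm Gal}(\overline K/K)$. Colmez and Nizio{\l} proved in~\cite{CN1} that, if $X$ is the affine space $\A^n$ or the open unit ball $\oB^n$ over $C$ and if $r\geq1$, then $H^r_{\proet}(X,\Q_p(r))$ is the space of closed $r$-forms on $X$. We prove an integral form of their theorem, for a much larger class of spaces.

Let $\sH$ be any non-empty set of hyperplanes of $\PP^n_C$. Borrowing a term from complex analysis, we call \emph{linearly convex domain} a connected component of the interior\footnote{Topological notions refer to Berkovich spaces. As usual, our spaces are assumed to be countable at infinity, which is automatic if $k$ is countable. Cohomology with coefficients in $\Z_p(r)$ is continuous \'etale cohomology.} of $\PP^n\setminus\bigcup_{H\in\sH}H$. Examples are $\A^n$, open polydiscs and polyannuli, complements of finite hyperplane arrangements or of closed tubes around them, and Drinfeld's spaces. Such a domain $X$ is the union of a sequence of affinoids $Y_m$, each contained in the interior of the next (Lemma~\ref{exh}).

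If $Y$ is a smooth affinoid and $R=\Z,\Q$, let $\Omega^r_{\log}(Y,R)$ be the closure, in the Banach space $\Omega^r(Y)$, of the $R$-module spanned by the forms
$$\dlog f_1\wedge\cdots\wedge\dlog f_r,\qquad f_1,\dots,f_r\in\O(Y)^\times.$$
Set $\Omega^r_{\log}(X,R)=\varprojlim_m\Omega^r_{\log}(Y_m,R)\subset\Omega^r(X)^{d=0}$. We denote by $\dlog$ the Hodge--Tate map from $H^r_{\proet}(X,\Q_p(r))$ to $\Omega^r(X)$ (see \S\,\ref{secexp}).

\begin{theo}\label{main}
Let $X$ be a linearly convex domain and let $r\geq1$.

{\rm (i)} There is an exact sequence
$$0\to\Rlim_m\Omega^{r-1}_{\log}(Y_m,\Z)(1)\to H^r_{\eet}(X,\Z_p(r))\xrightarrow{\ \dlog\ }\Omega^r_{\log}(X,\Z)\to0,$$
whose first term is the group of classes that vanish on every affinoid of $X$.

{\rm (ii)} The map $\dlog$ is an isomorphism of Fr\'echet spaces
$$H^r_{\proet}(X,\Q_p(r))\simeq\Omega^r_{\log}(X,\Q).$$
This space contains $d\Omega^{r-1}(X)$, and the quotient is a projective limit of finite dimensional $\Q_p$-vector spaces.

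If $X$ is defined over $K$, all the maps are $\G_K$-equivariant.
\end{theo}

\begin{rema}\label{rem1}
(i) On $\A^n$ and $\oB^n$ closed forms are exact, so part (ii) contains Theorems 1 and 3 of~\cite{CN1}, which we do not use. Other proofs for $\A^n$ are in~\cite{LB,CLWYZ}. The \emph{rational} pro-\'etale cohomology of any smooth Stein space is now known in terms of forms and Hyodo--Kato cohomology~\cite{CDN1,CN2,Bo1}; the point of Theorem~\ref{main} is therefore part (i).

(ii) Integral cohomology has been computed for algebraic varieties such as $\A^n$, where it agrees with the algebraic one~\cite{Ber2}, and for Drinfeld's spaces~\cite{CDN2}; for curves see~\cite{CDN3}. On $\A^n$ and on Drinfeld's spaces bounded functions are constant and the answer is a compact group. In general the principal units contribute a very large group. To our knowledge it had not been determined even for $\oB^2$; it is observed in~\cite[\S\,4.1]{CN1} that it has infinite rank. Theorem~\ref{main} can be read as a $p$-adic analogue, for arbitrary families, of Brieskorn's theorem on finite arrangements~\cite{Br}. For ${\mathbf G}_m$-cohomology and $\ell$-adic cohomology of some of these spaces, see~\cite{Ju,GJ}.

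(iii) Part (i) does not extend to all Stein domains of $\PP^n$. Let $X\subset\PP^2$ be the complement of a curve $\{f=0\}$ of degree $p$ with integral reduction. The class $c_1(\O(1))\in H^2_{\eet}(X,\Z_p(1))$ is killed by $p$, hence (after a twist) by $\dlog$. But it is non-zero modulo $p$ on the affinoid $\{|f(z)|=\|z\|^p\}$. Indeed, this affinoid has good reduction, so its Picard group is that of its reduction~\cite[Lemma 6.2.4]{Lu}, namely $\Z/p$ generated by $\O(1)$.
\end{rema}

For the ball everything is explicit. Let $w_i(a)$ be the ghost components of a Witt vector $a$, and let
$E(a,T)=\exp\big(\sum_{i\geq0}w_i(a)T^{p^i}/p^i\big)$
be the Artin--Hasse exponential. For $\bk\in\Z^n\setminus p\Z^n$, let $j(\bk)$ be the first index $j$ with $p\nmid k_j$. Let $S_r(n)$ be the set of pairs $(\bk,J)$, where $\bk\in\N^n\setminus p\N^n$ and $J$ is a set of $r-1$ indices $j\neq j(\bk)$ with $k_j\neq0$; it is empty unless $1\leq r\leq n$. Write $\dlog T_J=\bigwedge_{j\in J}\dlog T_j$.

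\begin{theo}\label{ball}
For $r\geq1$, the map
$$(a_{\bk,J})\mapsto\sum_{(\bk,J)\in S_r(n)}\dlog E(a_{\bk,J},T^\bk)\wedge\dlog T_J$$
is an isomorphism from the product $W(\O_C)^{S_r(n)}$ onto $\Omega^r_{\log}(\oB^n,\Z)$. We have an exact sequence of $\G_K$-modules
$$0\to P(1)^{S_{r-1}(n)}\to H^r_{\eet}(\oB^n,\Z_p(r))\to W(\O_C)^{S_r(n)}\to0,$$
where $P=\Rlim_{|\rho|\to1^-}[\rho]^{-1}W(\O_C)$.
\end{theo}

For example, $c\,dT_1\wedge\cdots\wedge dT_r$ comes from an integral class if and only if $\exp(cT)\in\O_C[[T]]$, i.e., $v_p(c)\geq\frac1{p-1}$, whatever $r\leq n$ is.

Both theorems are deduced from a computation on affinoids. By a \emph{closed ball} of $\PP^n$ we mean a translate of the closed unit polydisc under ${\rm PGL}_{n+1}(C)$, and by a \emph{linear affinoid} a non-empty intersection of finitely many closed balls (at least one). Let $\hW(\gm_C)$ be the group of Witt vectors whose components lie in the maximal ideal $\gm_C$ and tend to~$0$.

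\begin{theo}\label{aff}
Let $Y$ be a linear affinoid and let $r\geq0$. There are a finite set $\sI_r$, a set $S_r$, and an isomorphism
$$H^r_{\eet}(Y,\Z_p(r))\simeq\Z_p^{\sI_r}\oplus\Big(\bigoplus\nolimits_{S_r}\hW(\gm_C)\Big)^{\wedge},$$
where $\wedge$ is the $p$-adic completion. In particular this group is torsion free. Its reduction modulo $p^m$ is $H^r_{\eet}(Y,\mu_{p^m}^{\otimes r})$, and it is generated by the symbols $\{f_1,\dots,f_r\}$ with $f_i\in\O(Y)^\times$. For the closed unit ball and $r\geq1$, one can take $\sI_r=\emptyset$ and $S_r=S_r(n)$.
\end{theo}

\begin{rema}
(i) The group $P$ cannot be omitted. It surjects onto $\Rlim\rho^{-1}\O_C$, which is non-zero for $C={\mathbf C}_p$ because this field has nested discs, with radii decreasing to $1$, whose intersection is empty. This is the phenomenon behind the non-trivial line bundles on the open disc.

(ii) That symbols of principal units are governed by Witt vectors goes back to Bloch~\cite{Bl}. For smooth models, Geisser--Hesselholt~\cite{GH} and Morrow~\cite{Mo} describe the \emph{sheaves} of $p$-adic nearby cycles as Frobenius fixed points in de Rham--Witt complexes, and Bosco~\cite{Bo2} expresses the torsion of $H^r_{\eet}(Y,\Z_p)$ in terms of the special fiber when $Y$ has a smooth affine model.

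(iii) We do not use syntomic cohomology. We construct a semistable model of $Y$ on which logarithmic differentials are acyclic (\S\,1), cut its de Rham complex into elementary pieces (\S\,2), and attach to each piece a copy of $\hW(\gm_C)$ in \'etale cohomology; the theorem of Bloch--Kato and Hyodo shows that nothing else occurs (\S\,3). For Drinfeld's space the acyclicity is due to Grosse-Kl\"onne~\cite{GK}, and it is the starting point of~\cite{CDN1,CDN2} as well.
\end{rema}

\section{Semistable models}
Galois equivariance will be clear from the constructions, so we may enlarge $K$ inside $C$. We assume from now on that $k$ is algebraically closed. Let $\pi$ be a uniformizer of $K$ and let $V$ be the space of linear forms on $\PP^n_K$.

\smallskip
\noindent{\it Linear affinoids}. ---
A closed ball is given by a lattice $\Lambda$ of $V\otimes C$ and a primitive vector $\ell\in\Lambda$:
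$$B(\Lambda,\ell)=\{z\in\PP^n:\ |w(z)|\leq|\ell(z)|\ \text{for all $w\in\Lambda$}\}.$$
It does not change if $\ell$ and a basis of $\Lambda$ are slightly perturbed. In \S\S\,1--3 we fix a linear affinoid $Y=\bigcap_{i=0}^hB(\Lambda_i,\ell_i)$ and a point $o\in Y(\overline K)$. After a finite extension, we assume that the $\Lambda_i$, the $\ell_i$ and $o$ are defined over $K$. We call \emph{coordinates} of $Y$ the functions $w/\ell_i$ with $w\in\Lambda_i$ and $w(o)=0$. We set $v_i=\ell_i/\ell_0$ and, for $I=\{i_1<\dots<i_r\}\subset\{1,\dots,h\}$,
$$\eta_I=\dlog v_{i_1}\wedge\cdots\wedge\dlog v_{i_r},\qquad\{v_I\}=\{v_{i_1},\dots,v_{i_r}\}.$$

\smallskip
\noindent{\it Mustafin varieties}. ---
A non-empty set $\Gamma$ of lattices of $V$ is \emph{convex} if it is stable under sums and is a finite union of homothety classes. For instance, the lattices $\sum_i\pi^{a_i}\Lambda_i$, $a_i\in\Z$, form a convex set containing the $\Lambda_i$. Let $\sP_\Gamma$ be the closure of $\PP^n_K$ in the product of the $\PP(\Lambda)={\rm Proj}\,{\rm Sym}\,\Lambda$, for $\Lambda\in\Gamma/K^\times$. The pullback $\sL_\Lambda$ of $\O_{\PP(\Lambda)}(1)$ is the module $\Lambda\O$ of rational sections of $\O(1)$ generated by $\Lambda$. The semistability of $\sP_\Gamma$ is due to Mustafin~\cite{Mu} and Faltings~\cite{Fa}. We recall the argument, since we need the charts.

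Let $y$ be a closed point of $\sP_\Gamma$. The modules $\Lambda\O_y$, $\Lambda\in\Gamma$, are free of rank one and stable under sums, hence totally ordered by inclusion. Among the lattices of $\Gamma$ generating a given module there is a largest one, their sum. These largest lattices form a chain $\cdots\supsetneq M_a\supsetneq M_{a+1}\supsetneq\cdots$ with $M_{a+s+1}=\pi M_a$, for some $s\geq0$. For $0\leq a\leq s$, choose $w_a\in M_a$ generating $M_a\O_y$, and choose $w_{a,b}\in M_a$ lifting a basis of the kernel of the linear form $w\mapsto(w/w_a)(y)$ on $M_a/M_{a+1}$. Put $w_{s+1}=\pi w_0$, $t_a=w_{a+1}/w_a$ and $z_{a,b}=w_{a,b}/w_a$.

\begin{lemm}\label{chart}
The ring $\O_y$ is the local ring $R$ of $\O_K[t_a,z_{a,b}]/(t_0\cdots t_s-\pi)$ at the origin.
\end{lemm}
\begin{proof}
The $w_a$ and $w_{a,b}$, $0\leq a\leq s$, form a basis of $M_0$ adapted to the chain. Hence $R$ has the same fraction field as $\O_y$, it is dominated by $\O_y$, and $M_aR=w_aR$. If $\Lambda\in\Gamma$ and $\Lambda\O_y=M_a\O_y$, then $\Lambda\subset M_a$, and $\Lambda$ contains a vector $w$ such that $w/w_a$ is a unit of $\O_y$, hence of $R$. So $\Lambda R=wR$. Thus $R$ contains the affine coordinates of every $\PP(\Lambda)$ at the image of $y$, and $R=\O_y$.
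\end{proof}

Hence $\sP_\Gamma$ is strictly semistable, and the generic points of its special fiber correspond to Gauss points of lattices of $\Gamma$ (that of $M_{a+1}$ for $t_a=0$). Let $\omega^\bullet$ be its logarithmic de Rham complex over $\O_K$. Let $\tom^1$ be the sheaf of rational forms on the cone ${\rm Spec}\,{\rm Sym}\,V$ generated over $\O_{\sP_\Gamma}$ by $\omega^1$ and $\dlog w$, where $w$ is a local generator of any $\sL_\Lambda$, and let $\tom^j=\bigwedge^j\tom^1$. Contraction with the Euler field gives exact sequences
\begin{equation}\label{euler}
0\to\omega^j\to\tom^j\to\omega^{j-1}\to0.
\end{equation}
If $w\in\Lambda$, then $dw$ is a section of $\tom^1\otimes\sL_\Lambda$. On $\PP(\Lambda)$ we have $\tom^j=\bigwedge^j\Lambda\otimes\O(-j)$.

\begin{lemm}\label{blow}
If $\Lambda_*\in\Gamma$ and $f:\sP_\Gamma\to\PP(\Lambda_*)$ is the projection, then $\tom^j\to{\rm R}f_*\tom^j$ is an isomorphism.
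\end{lemm}
\begin{proof}
By (\ref{euler}) it suffices to treat $\omega^j$. We argue by induction on the number of classes in $\Gamma$, which we may assume to be at least $2$. Choose $\Lambda\in\Gamma$ of maximal colength among the lattices contained in $\Lambda_*$ and not in $\pi\Lambda_*$. It is not the sum of two smaller lattices of $\Gamma$, so removing its class leaves a convex set $\Gamma'\ni\Lambda_*$. The map $g:\sP_\Gamma\to\sP_{\Gamma'}$ is the blow-up of $\Lambda\O$, and we have to show that ${\rm R}g_*\omega^j=\omega^j$.

Let $y\in\sP_{\Gamma'}$ be a closed point, and number its chain so that $\Lambda\subset M_0$ and $\Lambda\not\subset M_1$. If $\Lambda\O_y=M_0\O_y$, then $g$ is an isomorphism near $y$. Otherwise $\Lambda+M_1$ strictly contains $M_1$ and does not generate $M_0\O_y$, so it is not in $\Gamma'$. It is therefore homothetic to $\Lambda$, and equal to $\Lambda$ because $\Lambda\not\subset\pi M_0$. Choosing the $w_{0,b}$ suitably, we see that $g$ is, near $y$, the blow-up of $(t_0,z_1,\dots,z_c)$, where $z_b=z_{0,b}$.

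Let $D_b=\{z_1\cdots z_b=0\}$, with strict transform $D_b'$. We claim that ${\rm R}g_*\omega^j(\log D_b')=\omega^j(\log D_b)$ for $0\leq b\leq c$. If $b=c$, then $\omega^j(\log D_c')=g^*\omega^j(\log D_c)$, since $g$ is a monomial transformation, and we use ${\rm R}g_*\O=\O$. We pass from $b$ to $b-1$ by the residue sequences along $\{z_b=0\}$ and its strict transform. The latter is a blow-up of the same shape with $c-1$ in place of $c$, so the claim holds for it by induction on $c$. The case $b=0$ is what we want.
\end{proof}

\begin{prop}\label{van}
Let $m\geq1$, let $\Lambda^1,\dots,\Lambda^m\in\Gamma$, and let $\sL=\bigotimes_i\sL_{\Lambda^i}$. Then $H^q(\sP_\Gamma,\tom^j\otimes\sL)=0$ for $q>0$, and $H^0(\sP_\Gamma,\tom^\bullet\otimes\sL)$ is spanned by the products $\xi_1\wedge\cdots\wedge\xi_m$ with $\xi_i\in\Lambda^i\cup d\Lambda^i$.
\end{prop}
\begin{proof}
We use induction on $n$ and $m$, the case $n=0$ being clear. If $m=1$, Lemma~\ref{blow} reduces us to the sheaves $\bigwedge^j\Lambda^1\otimes\O(1-j)$, $0\leq j\leq n+1$, on $\PP(\Lambda^1)$, for which the statement is immediate.

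Let $m\geq2$ and $\sL'=\bigotimes_{i<m}\sL_{\Lambda^i}$. As $k$ is infinite, there is $w\in\Lambda^m$ whose divisor $\sD$, as a section of $\sL_{\Lambda^m}$, contains no component of the special fiber. Then $\sD$ is the closure of the hyperplane $w=0$, that is, the scheme attached to the image of $\Gamma$ in $V/Kw$, which is convex. The sheaves $\sL_\Lambda$ restrict to the corresponding sheaves on $\sD$. At a closed point $y\in\sD$, number the chain so that $\Lambda^m\O_y=M_0\O_y$. Then $w\notin M_1$, for otherwise $t_0$ would divide $w/w_0$. So we can take $w/w_0$ as one of the $z_{0,b}$. It follows that we have exact sequences
\begin{gather*}
0\to\tom^j\otimes\sL'\xrightarrow{\ w\ }\tom^j\otimes\sL\to\tom^j|_\sD\otimes\sL\to0,\\
0\to\tom^{j-1}_\sD\otimes\sL'\xrightarrow{\ \wedge dw\ }\tom^j|_\sD\otimes\sL\to\tom^j_\sD\otimes\sL\to0.
\end{gather*}
By induction, $\tom^j\otimes\sL'$, $\tom^{j-1}_\sD\otimes\sL'$ and $\tom^j_\sD\otimes\sL$ are acyclic and their sections are spanned by products. Products on $\sD$ lift to products on $\sP_\Gamma$, and the proposition follows.
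\end{proof}

\smallskip
\noindent{\it A model of $Y$}. ---
Take $\Gamma$ containing the $\Lambda_i$, and let $\sY\subset\sP_\Gamma$ be the open subscheme where $\ell_i$ generates $\sL_{\Lambda_i}$ for all $i$. The generic fiber of its $p$-adic completion is the $K$-affinoid $Y_K$ underlying $Y$. In general $\sY$ is not affine. Set $\sA^\bullet=H^0(\sY,\omega^\bullet)$.

\begin{coro}\label{gen}
We have $H^q(\sY,\omega^j)=0$ for $q>0$, and $\sA^\bullet$ is the $\O_K$-algebra of rational forms generated by the coordinates of $Y$, their differentials, and the $\dlog v_i$.
\end{coro}
\begin{proof}
With $\sL=\bigotimes_i\sL_{\Lambda_i}$, we have $H^q(\sY,\tom^j)=\varinjlim_mH^q(\sP_\Gamma,\tom^j\otimes\sL^m)$, the transition maps being multiplication by $\prod_i\ell_i$. So $\tom^\bullet$ is acyclic on $\sY$, and its sections are generated by the $w/\ell_i$ and $dw/\ell_i$, $w\in\Lambda_i$. Restriction to the slice $\ell_0=1$ of the cone is a retraction of algebras $\tom^\bullet\to\omega^\bullet$ over $\sY$. It sends $dw/\ell_i$ to $d(w/\ell_i)+(w/\ell_i)\dlog v_i$. Finally, $w/\ell_i$ is the sum of a coordinate and an element of $\O_K$.
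\end{proof}

\section{Computation of the de Rham complex}
Let $\sY_k$ be the special fiber of $\sY$ and let $A^\bullet=\sA^\bullet/\pi$. By Corollary~\ref{gen}, the $\omega^j$ are acyclic on $\sY_k$, with sections $A^j$, and any lift to $\sA^j$ of a $k$-basis of $A^j$ is a Banach basis of $\Omega^j(Y)$ over $C$. We are going to construct a convenient basis.

\smallskip
\noindent{\it The Cartier operator}. ---
Let $\sB^j\subset\sZ^j\subset\omega^j$ be the sheaves of exact and closed forms on $\sY_k$, and let $B^j\subset Z^j\subset A^j$ be the boundaries and cycles of $A^\bullet$. We have $\omega^j/\sZ^j\simeq\sB^{j+1}$ and the Cartier isomorphism $\sZ^j/\sB^j\simeq\omega^j$~\cite[Th.\,4.12]{Ka}. Starting from $\sB^0=0$, we see by induction that all the $\sB^j$ and $\sZ^j$ are acyclic. (They are coherent via Frobenius, so this holds for the \'etale topology as well.) Hence their sections are $B^j$ and $Z^j$, and the Cartier operator is a bijection $\Car:Z^j/B^j\to A^j$. Its inverse is multiplicative and is given on generators by
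$$\Car^{-1}f=f^p,\qquad\Car^{-1}df=f^{p-1}df,\qquad\Car^{-1}\dlog v_i=\dlog v_i.$$
By Corollary~\ref{gen}, $(A^\bullet,d,\Car)$ does not depend on $\Gamma$, and \emph{it does not change if $K$ is replaced by a finite extension}, although $\sY$ does.

\smallskip
\noindent{\it Forms fixed by $\Car$}. ---
We order the subsets of $\{1,\dots,h\}$ of a given cardinality lexicographically. The next lemma is classical.

\begin{lemm}\label{arr}
Let $\bar\ell_0,\dots,\bar\ell_h$ be non-zero linear forms on $\PP^n_k$, let $U$ be the complement of their zeros, and define $\eta_I\in\Omega^r(U)$ as above. Call $I=\{i_1<\dots<i_r\}$ \emph{standard} if, for all $a$ and all $0\leq j<i_a$, the forms $\bar\ell_j,\bar\ell_{i_a},\dots,\bar\ell_{i_r}$ are linearly independent.

{\rm (i)} The $\eta_I$ with $I$ standard are linearly independent. Any other $\eta_I$ is an $\F_p$-linear combination of the $\eta_J$ with $J$ standard and $J<I$.

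{\rm (ii)} Every closed form on $U$ fixed by $\Car$ is an $\F_p$-linear combination of the $\eta_I$.
\end{lemm}
\begin{proof}
Part (i) is the description of the algebra of logarithmic forms as the Orlik--Solomon algebra, with its basis of sets containing no broken circuit~\cite[Ch.\,3]{OT}.

We prove (ii) by induction on $n$ and on the number of distinct hyperplanes. If $U=\A^n_k$, then $\Car$ divides weights by $p$, so a fixed form has weight $0$ and lies in $\F_p$. Otherwise let $H=\{\bar\ell_i=0\}$ be different from $\{\bar\ell_0=0\}$, and let $U'\supset U$ be the complement of the hyperplanes different from $H$. On $U'$, the operator $\Car$ sends closed sections of $\Omega^r(\log H)(mH)$ to $\Omega^r(\log H)(\lfloor m/p\rfloor H)$. So a fixed form $\xi$ has a logarithmic pole along $H$. Its residue is fixed, hence of the form $\sum c_J\eta_J$ on $H\cap U'$. Then $\xi-\eta_{\{i\}}\wedge\sum c_J\eta_J$ is a fixed form on $U'$.
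\end{proof}

The local algebras of Lemma~\ref{arr} are glued along the building, as in de Shalit's work on Drinfeld's space~\cite{dS}.

\begin{prop}\label{fixed}
The space $(Z^r)^{\Car=1}$ is spanned over $\F_p$ by the $\eta_I$. In particular (for $r=0$), $Y$ is connected.
\end{prop}
\begin{proof}
A lattice $\Lambda$ defines a norm $|\cdot|_\Lambda$ on $V$. Let $\Sigma$ be the set of lattices whose Gauss point lies in $Y$, i.e., such that $|w|_\Lambda\leq|\ell_i|_\Lambda$ for all $i$ and $w\in\Lambda_i$. For $\Lambda\in\Sigma$, rescale the $\ell_i$ to have norm $1$, and let $U_\Lambda\subset\PP(\Lambda/\pi)$ be the complement of the zeros of their reductions. By Corollary~\ref{gen}, reduction defines a map $A^\bullet\to\Omega^\bullet(U_\Lambda)$, $\xi\mapsto\xi_\Lambda$, which commutes with $d$ and $\Car$. The same applies to lattices over finite extensions of $K$. Since $\sY_k$ is reduced and $\omega^r$ is locally free, we have an injection
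\begin{equation}\label{inj}
A^r\hookrightarrow\bigoplus\nolimits_{\Lambda\in(\Gamma\cap\Sigma)/K^\times}\Omega^r(U_\Lambda).
\end{equation}
We need two observations.

(a) \emph{If $\Lambda,\Lambda'\in\Sigma$, then $\Lambda\cap\Lambda'\in\Sigma$. If $I$ is standard at $\Lambda$ and at $\Lambda'$, it is standard at $\Lambda\cap\Lambda'$.} Indeed, the norm of $\Lambda\cap\Lambda'$ is the maximum of the two norms. Being standard means that certain families of $\ell_i$'s are orthogonal, and a family that is orthogonal for two norms is orthogonal for their maximum.

(b) \emph{Let $\Lambda\supset\Lambda'\supset\pi\Lambda$ be in $\Sigma$, and let $\Lambda''=\Lambda\cap\pi^{-1/2}\Lambda'$, a lattice over $K(\pi^{1/2})$. If $\xi_\Lambda=0$ or $\xi_{\Lambda'}=0$, then $\xi_{\Lambda''}=0$.} To see this, take a basis $(w_j)$ of $\Lambda$ such that $(\pi^{\epsilon_j}w_j)$, $\epsilon_j\in\{0,1\}$, is a basis of $\Lambda'$. For $\tau\in[0,1]$, put a norm on polynomial forms on the cone by
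$$\Big|\sum a_{\bk,J}\,w^\bk\dlog w_J\Big|_\tau=\max|a_{\bk,J}|\,|\pi|^{-\tau\sum\epsilon_jk_j}.$$
The values $\tau=0,\frac12,1$ correspond to $\Lambda,\Lambda'',\Lambda'$. The logarithm of the norm of a polynomial form is convex in $\tau$. For a $K$-rational linear form it is affine on $[0,1]$, since its only possible break is at an integer. A lift $\tilde\xi\in\sA^r$ of $\xi$ is a polynomial form divided by a power of $\prod_i\ell_i$, so $\log|\tilde\xi|_\tau$ is convex. It is $\leq0$ at both ends and $<0$ at one of them, hence $<0$ at $\tau=\frac12$.

Now let $\xi\neq0$ be fixed by $\Car$. By Lemma~\ref{arr}, for each $\Lambda\in\Sigma$ we have a unique expansion $\xi_\Lambda=\sum c_J(\Lambda)\eta_J$ over the $J$ standard at $\Lambda$, with $c_J(\Lambda)\in\F_p$. Let $I$ be the largest set that occurs for some $\Lambda$. We claim that $c_I(\Lambda)=c_I(\Lambda')$ whenever $I$ is standard at $\Lambda$ and at $\Lambda'$. By (a), $I$ is standard along the path $(\Lambda\cap\pi^m\Lambda')_{m\in\Z}$, so we may assume that $\Lambda\supset\Lambda'\supset\pi\Lambda$. By (b), both expansions remain valid at $\Lambda''$. By (a), $I$ is standard at $\Lambda''$, so $\eta_I$ is not a combination of smaller $\eta_J$ there. This proves the claim.

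Let $c$ be the common value. By Lemma~\ref{arr}\,(i), all the expansions of $\xi-c\eta_I$ involve only sets $J<I$. We conclude by induction and (\ref{inj}).
\end{proof}

Choose a set $\sI_r$ of subsets $I$ such that the $\eta_I$, $I\in\sI_r$, form an $\F_p$-basis of $(Z^r)^{\Car=1}$. They are then linearly independent over $k$; let ${\rm OS}^r$ be their $k$-span.

\smallskip
\noindent{\it Blocks}. ---
A \emph{datum of degree $r$} is a tuple $\sigma=(g_1,\dots,g_s;I)$, with $s\geq1$, $s+|I|=r$, $g_j\in\sA^0$ and $g_1(o)=0$. We put $g=g_1\cdots g_s$ and, for $i\geq0$,
\begin{align*}
x_{\sigma,i}&=g^{p^i}\dlog g_2\wedge\cdots\wedge\dlog g_s\wedge\eta_I\in\sA^{r-1},\\
y_{\sigma,i}&=g^{p^i}\dlog g_1\wedge\cdots\wedge\dlog g_s\wedge\eta_I\in\sA^r
\end{align*}
(the denominators cancel). A \emph{block} $\alpha$ of degree $r$ is a finite family of data of degree $r$, and $x_{\alpha,i},y_{\alpha,i}$ are the sums of the $x_{\sigma,i},y_{\sigma,i}$ over $\sigma\in\alpha$. We have
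\begin{equation}\label{rel}
dx_{\alpha,i}=p^iy_{\alpha,i}\ \text{ in }\sA^\bullet,\qquad\Car x_{\alpha,i+1}=x_{\alpha,i},\quad\Car y_{\alpha,i+1}=y_{\alpha,i}\ \text{ in }A^\bullet.
\end{equation}

\begin{defi}
A \emph{system of blocks} is a collection of sets $S_r$ of blocks of degree $r$ (with $S_0=\emptyset$) such that, for every $r$, the following elements form a $k$-basis of $A^r$:
$$\eta_I\ \ (I\in\sI_r),\qquad y_{\alpha,i}\ \ (\alpha\in S_r,\ i\geq0),\qquad x_{\alpha,i}\ \ (\alpha\in S_{r+1},\ i\geq0).$$
\end{defi}

\begin{exam}\label{mono}
The de Rham complex of ${\mathbf G}^n_{m,k}$ has a basis consisting of the $\dlog T_I$ and of the forms
$$T^{p^i\bk}\dlog T_J,\qquad T^{p^i\bk}\dlog T^\bk\wedge\dlog T_J,$$
for $\bk\in\Z^n\setminus p\Z^n$, $j(\bk)\notin J$ and $i\geq0$. The de Rham complex of $\A^n_k$ is spanned by $1$ and by the forms with $(\bk,J)\in\bigcup_rS_r(n)$. In particular it is a direct factor, compatibly with $d$ and $\Car$. Moreover, the $S_r(n)$ form a system of blocks for the closed unit ball: take $g_1=T^\bk/\prod_{j\in J}T_j$, and let $g_2,\dots,g_r$ be the $T_j$, $j\in J$.
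\end{exam}

\begin{prop}\label{blocks}
A system of blocks exists.
\end{prop}
\begin{proof}
Fix $r$. Let $B_0=0$, $B_{m+1}=\{\xi\in Z^r:\Car\xi\in B_m\}$ and $B_\infty=\bigcup B_m$. Then $\Car^m$ is a bijection from $B_{m+1}/B_m$ onto $B_1=B^r$, and $B_\infty\cap{\rm OS}^r=0$. The map $\Car^{-1}$ induces an injective $p$-linear endomorphism $F$ of $A^r/B_\infty$, and also of
$$N=A^r/(B_\infty\oplus{\rm OS}^r).$$
We have $N/FN=A^r/Z^r\simeq B^{r+1}$. We claim that $N$ is free over the twisted polynomial ring $k[F]$, which is left and right Euclidean.

First, $N$ is torsion free. Indeed, a torsion element lifts to a finite dimensional $F$-stable subspace of $A^r/B_\infty$, and such a subspace is spanned by fixed vectors. If $\xi$ represents a fixed vector, then $\xi$ is closed and $\Car\xi-\xi\in B_\infty$. As $\Car$ is locally nilpotent on $B_\infty$, we can modify $\xi$ so that $\Car\xi=\xi$. Then $\xi\in{\rm OS}^r$ by Proposition~\ref{fixed}.

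Next, let ${\rm Fil}_m\subset A^r$ be the space of forms whose components in (\ref{inj}) have poles of order at most $m$ along the removed hyperplanes. It is finite dimensional, and $\Car({\rm Fil}_m\cap Z^r)\subset{\rm Fil}_{\lceil m/p\rceil}$. Choose a complement $D$ of $Z^r$ in $A^r$ such that ${\rm Fil}_m=({\rm Fil}_m\cap D)\oplus({\rm Fil}_m\cap Z^r)$ for all $m$. By induction on $m$ we get $N=N_0+N_1$, where $N_0$ and $N_1$ are the submodules generated by $D$ and ${\rm Fil}_1$. The module $N_0$ is free, because $F$ is injective and $D\simeq N/FN$. The module $N_0\cap N_1$ is finitely generated, so $N_0=N_0'\oplus N_0''$, with $N_0'\supset N_0\cap N_1$ finitely generated and $N_0''$ free. Then $N=(N_1+N_0')\oplus N_0''$. The first summand is finitely generated and torsion free, hence free. This proves the claim.

By Corollary~\ref{gen}, $A^r$ is additively generated by forms $g_1\,dg_2\wedge\cdots\wedge dg_s\wedge\eta_I$, where $g_1$ is a scalar multiple of a monomial in the coordinates. If $g_1$ is constant, this form is zero in $N$. Hence every element of $N$ is of the form $x_{\alpha,0}$. Choose $S_{r+1}$ such that the $x_{\alpha,0}$, $\alpha\in S_{r+1}$, form a $k[F]$-basis of $N$. By (\ref{rel}), the $x_{\alpha,i}$ form a $k$-basis of $N$, the $y_{\alpha,0}$ form a basis of $B^{r+1}$, and so the $y_{\alpha,i}$ form a basis of the space $B_\infty$ in degree $r+1$. Doing this for all $r$ gives the result.
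\end{proof}

Fix a system of blocks and put $Q^r=A^r/(B^r+(1-\Car^{-1})A^r)$. From (\ref{rel}) we read off the following.

\begin{coro}\label{quot}
The $y_{\alpha,0}$, $\alpha\in S_r$, form a basis of $B^r$. The group $\bigoplus_{\alpha\in S_{r+1}}k\,x_{\alpha,0}$ maps bijectively onto $A^r/Z^r$ and onto $Q^r$.
\end{coro}

\section{Computation of $H^r_{\eet}(Y,\Z_p(r))$}
\noindent{\it Witt vectors}. ---
Call a series $u\in1+TC[[T]]$ \emph{$p$-typical} if $\log u$ involves only the $T^{p^i}$. The map $a\mapsto E(a,T)$ identifies $W(C)$ with the group of $p$-typical series, and we have
\begin{equation}\label{ghost}
\dlog E(a,T)=\sum\nolimits_iw_i(a)T^{p^i}\dlog T.
\end{equation}
The components of $a$ and the coefficients of $E(a,T)$ are isobaric polynomials in each other, with coefficients in $\Z_{(p)}$. So $W(\O_C)$ corresponds to the $p$-typical series in $\O_C[[T]]$, and $\hW(\gm_C)$ to those in $1+T\gm_C\langle T\rangle$. From now on we use these identifications. If $L$ runs through the finite extensions of $K$, the union of the $\hW(\gm_L)$ is dense in $\hW(\gm_C)$ for the Gauss norm. Elements close to $1$ are $p$-th powers, and a $p$-th root in $1+TC[[T]]$ is unique. Therefore
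\begin{equation}\label{colim}
\hW(\gm_C)/p=\varinjlim\nolimits_L\hW(\gm_L)/p.
\end{equation}

\smallskip
\noindent{\it Symbols}. ---
We need symbols of Dennis--Stein type, some entries of which have zeros. Let $g$ be a function on a rigid space, and let $j$ be the inclusion of $\{g\neq0\}$. A unit $f$ equal to $1$ on $\{g=0\}$ has a Kummer class in $H^1(j_!\mu_{p^m})$. If $f_2,\dots,f_r$ are units on $\{g\neq0\}$, the pairing $j_!\mu_{p^m}\otimes{\rm R}j_*\mu_{p^m}^{\otimes r-1}\to j_!\mu_{p^m}^{\otimes r}\to\mu_{p^m}^{\otimes r}$ defines a class $\{f,f_2,\dots,f_r\}$ on the whole space. It is multilinear, compatible with pullback and with change of $m$, and it restricts to the usual symbol on $\{g\neq0\}$.

For a datum $\sigma=(g_1,\dots,g_s;I)$ of degree $r$ and $u\in\hW(\gm_C)$, we get classes on $Y$, of degrees $r$ and $r+1$,
$$\Phi_\sigma(u)=\{u(g),g_2,\dots,g_s\}\cup\{v_I\},\qquad\Psi_\sigma(u)=\{u(g),g,g_2,\dots,g_s\}\cup\{v_I\}.$$
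They are defined over $L$ if $u$ is. For a block $\alpha$, we define $\Phi_\alpha$ and $\Psi_\alpha$ by summing over $\sigma\in\alpha$. Consider the torsion free group
$$G^r=\Z^{\sI_r}\oplus\bigoplus\nolimits_{\alpha\in S_r}\hW(\gm_C).$$
The $\{v_I\}$ and the $\Phi_\alpha$ define compatible homomorphisms $\Phi:G^r/p^m\to H^r_{\eet}(Y,\mu_{p^m}^{\otimes r})$. We will show that they are bijective.

\smallskip
\noindent{\it Nearby cycles}. ---
Let $L$ be a finite extension of $K$ containing a primitive $p$-th root of unity $\zeta$, which we use to identify $\mu_p$ with $\F_p$. In the rest of this section, $\pi$ is a uniformizer of $L$ and $\sY$ is a model of $Y_L$ as in \S\,1. Let $e'=p\,v_\pi(\zeta-1)$. Put $\pi_m=\pi^m$ for $m<e'$, and $\pi_{e'}=(\zeta-1)^p$.

Let $\sM^q$ be the $q$-th sheaf of nearby cycles of $\mu_p^{\otimes q}$ on $\sY_k$. Put $\sU^0=\sM^q$. For $m\geq1$, let $\sU^m$ be generated by the local symbols $\{1+\pi^mf,f_2,\dots,f_q\}$, with $f$ integral. Let $\sV^m$ be generated by $\sU^{m+1}$ and $\sU^m\sM^{q-1}\cup\{\pi\}$. The theorem of Bloch--Kato and Hyodo (\cite[Th.\,1.4]{BK}, \cite[Th.\,1.6]{Hy}; see also \cite[Th.\,3.3]{Sa}) says that $\sM^q$ is generated by symbols, that $\sU^{e'}=0$, and that, for $0<m<e'$,
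\begin{gather*}
\sU^0/\sV^0\simeq\omega^q_{\log},\qquad\sV^0/\sU^1\simeq\omega^{q-1}_{\log},\\
\sU^m/\sV^m\simeq\begin{cases}\omega^{q-1}/\sB^{q-1}&\text{if }p\nmid m,\\ \omega^{q-1}/\sZ^{q-1}&\text{if }p\mid m,\end{cases}\qquad\sV^m/\sU^{m+1}\simeq\omega^{q-2}/\sZ^{q-2}.
\end{gather*}
The isomorphisms on the left send $\{f_1,\dots,f_q\}$ to $\bigwedge_i\dlog f_i$ and $\{1+\pi^mf,f_2,\dots,f_q\}$ to $f\bigwedge_{i\geq2}\dlog f_i$. Those on the right are given by the same formulas, after deleting a last entry $\pi$.

The exact sequence of \'etale sheaves $0\to\omega^q_{\log}\to\omega^q\xrightarrow{1-\Car^{-1}}\omega^q/\sB^q\to0$ (see \cite{Hy,Ts}) shows that $\omega^q_{\log}$ has $H^0=(Z^q)^{\Car=1}$, $H^1=Q^q$, and no other cohomology. By Proposition~\ref{fixed}, its sections lift to sums of global symbols. The sheaves $\sU^m$ and $\sV^m$ are acyclic for $m\geq1$. Nearby cycles compute the cohomology of $Y_L$~\cite[Th.\,3.5.13]{Hu}, so we get exact sequences
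$$0\to H^1(\sY_k,\sM^{r-1}/\sU^1)\to H^r_{\eet}(Y_L,\F_p)\to H^0(\sY_k,\sM^r)\to0,$$
in which the first term is an extension of $Q^{r-1}$ by $Q^{r-2}$. Thus $H^r_{\eet}(Y_L,\F_p)$ has a filtration ${\rm U}^0\supset{\rm V}^0\supset{\rm U}^1\supset\cdots\supset{\rm U}^{e'}\supset{\rm V}^{e'}\supset{\rm U}^{e'+1}=0$ with the following graded pieces:
\begin{equation}\label{table}
\begin{array}{c|cccc}
&m=0&p\nmid m&p\mid m,\ 0<m<e'&m=e'\\ \hline
{\rm U}^m/{\rm V}^m&(Z^r)^{\Car=1}&A^{r-1}/B^{r-1}&A^{r-1}/Z^{r-1}&Q^{r-1}\\
{\rm V}^m/{\rm U}^{m+1}&(Z^{r-1})^{\Car=1}&A^{r-2}/Z^{r-2}&A^{r-2}/Z^{r-2}&Q^{r-2}
\end{array}
\end{equation}
Since the filtration is defined by symbols, it has the following properties.

$\bullet$ It is functorial in $\sY$, and the cup product with $\{v_i\}$ induces $\wedge\dlog v_i$ on the first row.

$\bullet$ The second row is generated by multiples of $\{\pi\}$ for the cup product.

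$\bullet$ For $0<m\leq e'$, a global symbol $\{1+\pi_mf,f_2,\dots,f_r\}$ lies in ${\rm U}^m$, and its class modulo ${\rm V}^m$ is $f\bigwedge_{i\geq2}\dlog f_i$. For $m=e'$ this holds (with a suitable sign convention in each degree) because the Kummer class of $1+(\zeta-1)^pf$ is the Artin--Schreier class of $f$.

\smallskip
We say that $u\in\hW(\gm_L)$ has \emph{level} $m$ if $u-1$ has Gauss norm $|\pi|^m$. If $m\leq e'$, then $u\equiv1+\pi_m\sum_ic_iT^{p^i}$ modulo $\pi^{m+1}$, and we call $\sum c_iT^{p^i}\in k[T]$ the \emph{leading term} of $u$. Every non-zero additive polynomial occurs as a leading term.

\begin{lemm}\label{lead}
{\rm (i)} Let $u\in\hW(\gm_L)$ have level $m\leq e'$ and leading term $\sum c_iT^{p^i}$. Then $\Phi_\alpha(u)$ and $\Psi_\alpha(u)$ lie in ${\rm U}^m$, and their classes modulo ${\rm V}^m$ are $\sum c_ix_{\alpha,i}$ and $\sum c_iy_{\alpha,i}$.

{\rm (ii)} Over $C$ and modulo $p$, the class $\Psi_\alpha(u)$ is zero and $\Phi_\alpha(u)$ is a sum of symbols of units of $Y$.
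\end{lemm}
\begin{proof}
It suffices to treat one datum. Pulling back along $(g_1,\dots,g_s):\sY\to\A^s$ and multiplying by $\{v_I\}$, we are reduced to the case where $Y$ is the closed unit ball $\B^s$, $g_j=T_j$ and $I=\emptyset$. Let $\T\subset\B^s$ be the linear affinoid $|T_1|=\dots=|T_s|=1$, with model ${\mathbf G}_m^s$. By Example~\ref{mono}, restriction from $\B^s$ to $\T$ is injective on every entry of (\ref{table}). So it is injective and strict for the filtration, and it is also injective over $C$, by passage to the limit. On $\T$ our classes are ordinary symbols, and this gives (i).

For (ii) we may again compute on $\T$. Up to a $p$-th power, $u$ is a polynomial, hence a product of factors $1-cT$ with $0<|c|<1$. Constants are $p$-th powers over $C$. So $\{1-cg,g\}=\{1-cg,cg\}=0$, and $\Psi_\sigma(u)=0$. Similarly, $\Phi_\sigma(u)$ is a sum of symbols $\{1-\tau_1\cdots\tau_s,\tau_2,\dots,\tau_s\}$, where the $\tau_j=c^{1/s}T_j$ are functions of norm $<1$ on $\B^s$ that are invertible on $\T$. If $s\geq2$, put $a=\tau_1\tau_3\cdots\tau_s$, $b=\tau_2$ and $\theta=(1-b)/(1-ab)$; the latter is a unit of $\B^s$. We have $1-\theta=b(1-\theta a)$. The Steinberg relations for $\theta$ and $b$ give $\{1-ab,b\}=\{\theta,1-\theta a\}$, so
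$$\{1-\tau_1\cdots\tau_s,\tau_2,\dots,\tau_s\}=\{\theta\}\cup\{1-(\theta\tau_1)\tau_3\cdots\tau_s,\tau_3,\dots,\tau_s\}.$$
Repeating this, we obtain a symbol of units of $\B^s$.
\end{proof}

\begin{prop}\label{modp}
The map $\Phi:G^r/p\to H^r_{\eet}(Y,\mu_p^{\otimes r})$ is bijective.
\end{prop}
\begin{proof}
As $Y$ is quasi-compact, the target is $\varinjlim_LH^r_{\eet}(Y_L,\F_p)$.

\emph{Surjectivity.} The space $A^{r-1}$ is spanned by the $x_{\alpha,i}$ ($\alpha\in S_r$), the $y_{\alpha,i}$ ($\alpha\in S_{r-1}$) and the $\eta_I$. The element $c\eta_I$ is the class of $\{1+\pi_m\tilde c\}\cup\{v_I\}$, where $\tilde c\in\O_L$ lifts $c$. By (\ref{table}) and Lemma~\ref{lead}\,(i), the group $H^r_{\eet}(Y_L,\F_p)$ is therefore generated by the $\{v_I\}$, the $\Phi_\alpha(u)$, the $\Psi_\alpha(u)$, and multiples of Kummer classes of constants. The last two kinds of classes vanish over $C$.

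\emph{Injectivity.} We first normalize the elements of $\hW(\gm_L)/p$. An element of level $>e'$ is a $p$-th power. If $p\mid m$ and $q\neq0$ is an additive polynomial, there is a $p$-th power of level $m$ whose leading term is $q^p$ if $m<e'$, and $q^p-q$ if $m=e'$. Dividing by such elements finitely many times, we find in every non-trivial class a representative of level $m\leq e'$ whose leading term is of the form $cT$ if $p\mid m$.

Now let $((n_I),(u_\alpha))$ be a non-zero element of $\F_p^{\sI_r}\oplus\bigoplus_{S_r}\hW(\gm_L)/p$, with the non-trivial $u_\alpha$ normalized. If some $n_I\neq0$, its image is non-zero in ${\rm U}^0/{\rm V}^0$. Otherwise let $m$ be the least level of the $u_\alpha$. By Lemma~\ref{lead}\,(i), the image lies in ${\rm U}^m$, and its class modulo ${\rm V}^m$ is a non-trivial combination of the $x_{\alpha,i}$, in which only $i=0$ occurs if $p\mid m$. This class is non-zero by Corollary~\ref{quot}. As this holds for all $L$, we conclude by (\ref{colim}).
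\end{proof}

\begin{proof}[Proof of Theorem~\ref{aff}]
By Proposition~\ref{modp}, every class modulo $p$, in every degree, lifts modulo $p^m$. Hence the sequences
$$0\to H^r_{\eet}(Y,\mu_{p^{m-1}}^{\otimes r})\to H^r_{\eet}(Y,\mu_{p^m}^{\otimes r})\to H^r_{\eet}(Y,\mu_p^{\otimes r})\to0$$
are exact. Since $G^r$ is torsion free, induction on $m$ shows that $\Phi:G^r/p^m\to H^r_{\eet}(Y,\mu_{p^m}^{\otimes r})$ is bijective. The transition maps are surjective, so $H^r_{\eet}(Y,\Z_p(r))$ is the $p$-adic completion of $G^r$. By Lemma~\ref{lead}\,(ii), symbols of units generate it modulo $p$, hence modulo $p^m$. The last assertion is Example~\ref{mono}.
\end{proof}

\section{Proof of Theorem~\ref{main} and Theorem~\ref{ball}}
\subsection{Exhaustion by linear affinoids}
The interior in $\PP^n$ of a closed ball is the disjoint union of its open residue balls~\cite[\S\,2.5]{Ber1}. So a compact connected subset of this interior lies in a closed ball of smaller radius, with the same hyperplane at infinity.

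\begin{lemm}\label{exh}
A linearly convex domain $X$ is the union of linear affinoids $Y_m$ such that $Y_m$ lies in the interior of $Y_{m+1}$ and $\O(X)$ is dense in $\O(Y_m)$.
\end{lemm}
\begin{proof}
Let $D\subset X$ be a connected finite union of affinoid domains, and let $H=\{\ell=0\}\in\sH$. The spectral norm of a reduced $C$-affinoid algebra has an orthonormal basis (cf.~\cite[\S\,6.4.3]{BGR}), so the linear forms $w$ with $|w/\ell|\leq1$ on $D$ form a lattice $\Lambda$. Then $B_H(D)=B(\Lambda,\ell)$ is the smallest closed ball that contains $D$ and has $H$ as its hyperplane at infinity.

We claim that there are only finitely many distinct $B_H(D)$. Say that $\ell\sim\ell'$ if $\ell'/\ell=c(1+f)$ on $D$, with $c\in C^\times$ and $\|f\|<1$. Equivalent forms give the same ball, so it suffices to show that the forms without zeros on $D$ fall into finitely many classes. Equivalence can be checked on a finite covering by connected affinoids, so we may assume that $D$ is one. In each irreducible component of the canonical reduction $\widetilde D$, choose a non-empty affine open subset $\widetilde D_j$ that meets no other component. Fix a form $\ell_*$ without zeros on $D$. Suitably rescaled, $\ell/\ell_*$ reduces to a unit of $\widetilde D_j$, and these units lie in a $k$-vector space of dimension at most $n+1$. They are finite in number modulo $k^\times$: on a normal projective model their divisors are supported on the boundary, bounded below, and of degree $0$. Suppose that $\ell$ and $\ell'$ give proportional units for all $j$, and rescale $\ell'/\ell$ to have norm $1$ on $D$. Its reduction is constant on each component of $\widetilde D$, hence constant, as $\widetilde D$ is connected. So $\ell\sim\ell'$, which proves the claim.

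Now exhaust $X$ by such sets $D_m$, each in the interior of the next, and put $Y_m=\bigcap_{H\in\sH}B_H(D_m)$. This is a linear affinoid that contains $D_m$ and meets no $H\in\sH$. By the remark before the lemma, $B_H(D_m)$ lies in the interior of $B_H(D_{m+1})$, so $Y_m$ lies in the interior of $Y_{m+1}$. As $Y_m$ is connected (Proposition~\ref{fixed}), it is contained in $X$. Finally, $Y_m$ is closed in the product of finitely many $B_H(D_m)$, and the affine coordinates $w/\ell$ of these balls are functions on $X$. This gives the density.
\end{proof}

\subsection{The logarithm and its inverse}\label{secexp}
For a smooth rigid space over $C$, let $\nu$ be the projection from the pro-\'etale to the \'etale site. The inclusion $\Q_p\subset\widehat\O$ and Scholze's isomorphism ${\rm R}^r\nu_*\widehat\O(r)\simeq\Omega^r$ define the map $\dlog$ of the introduction. It is functorial and multiplicative, and it sends the Kummer class of $f$ to $df/f$ \cite[Prop.\,3.23, Lemma 3.24]{Sch2}. If $Y$ is affinoid, the image of $H^r_{\eet}(Y,\Z_p(r))$ in $\Omega^r(Y)$ is bounded, because on toric charts the cohomology of $\widehat\O^+$ is a finite $\O^+$-module up to a bounded power of $p$ \cite[Lemmas 4.5, 5.5]{Sch1}. Thus $\dlog$ is continuous for the $p$-adic topology.

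Let $Y$ be a linear affinoid with a system of blocks. By Theorem~\ref{aff}, $H^r_{\eet}(Y,\Q_p(r))$ is a Banach space with unit ball $H^r_{\eet}(Y,\Z_p(r))$, and sums of symbols are dense in this ball. So $\dlog$ maps the ball to $\Omega^r_{\log}(Y,\Z)$ and the whole space to $\Omega^r_{\log}(Y,\Q)$. Restricting to $\{g\neq0\}$ and using (\ref{ghost}), we find
\begin{equation}\label{dlogphi}
\dlog\{v_I\}=\eta_I,\qquad\dlog\Phi_\alpha(E(a,T))=\sum\nolimits_iw_i(a)\,y_{\alpha,i}.
\end{equation}
The $\eta_I$, $y_{\alpha,i}$ and $x_{\alpha,i}$ form a Banach basis of $\Omega^r(Y)$. By (\ref{rel}), the $y_{\alpha,i}$ form a Banach basis of the closure $\overline{d\Omega^{r-1}(Y)}$, and
\begin{equation}\label{dec}
\begin{aligned}
\Omega^r(Y)^{d=0}&=\overline{d\Omega^{r-1}(Y)}\oplus\bigoplus\nolimits_{I\in\sI_r}C\,\eta_I,\\
\Omega^r_{\log}(Y,\Q)&=\overline{d\Omega^{r-1}(Y)}\oplus\bigoplus\nolimits_{I\in\sI_r}\Q_p\,\eta_I.
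\end{aligned}
\end{equation}
In the second line, the inclusion $\subset$ follows from Theorem~\ref{aff} and (\ref{dlogphi}). The other one holds because $df=p^{-N}\dlog\exp(p^Nf)$ for $N$ large.

\begin{lemm}\label{exp}
Let $Y$ and $Y'$ be linear affinoids, with $Y$ in the interior of $Y'$.

{\rm (i)} There is a continuous linear map $\varepsilon:\Omega^r_{\log}(Y',\Q)\to H^r_{\eet}(Y,\Q_p(r))$ such that $\varepsilon\circ\dlog$ and $\dlog\circ\,\varepsilon$ are the restriction maps. It sends $\Omega^r_{\log}(Y',\Z)$ into $H^r_{\eet}(Y,\Z_p(r))$.

{\rm (ii)} Restriction maps $\overline{d\Omega^{r-1}(Y')}$ into $d\Omega^{r-1}(Y)$.
\end{lemm}
\begin{proof}
Choose a system of blocks for $Y'$, with the base point $o$ in $Y$. As $Y$ is connected, there is $\rho\in C^\times$ with $|\rho|<1$ such that all the coordinates of $Y'$ are bounded by $|\rho|$ on $Y$. For every datum, $g_1$ is a polynomial in the coordinates with integral coefficients and no constant term (Corollary~\ref{gen}). Hence $|g|\leq|g_1|\leq|\rho|$ on $Y$. In particular the norm of $x_{\alpha,i}$ on $Y$ is $O(|\rho|^{p^i})$, uniformly in $\alpha$. So $\sum c_{\alpha,i}y_{\alpha,i}$ has the primitive $\sum p^{-i}c_{\alpha,i}x_{\alpha,i}$ on $Y$, which proves (ii).

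Choose $N$ with $|p^{N-i}\rho^{p^i}|\leq|p^2|$ for all $i$. For $c=(c_i)\in\O_C^{\N}$, the series
$$u_c=\exp\Big(p^N\sum\nolimits_ic_iT^{p^i}/p^i\Big)$$
is a unit on the disc of radius $|\rho|$. So $u_c(g)$ is a unit on $Y$, and the formula of \S\,3 defines a class $\Phi_\alpha(u_c)$ in $H^r_{\eet}(Y,\Z_p(r))=\varprojlim_mH^r_{\eet}(Y,\mu_{p^m}^{\otimes r})$. It is additive in $c$. For $a_I\in\Z_p$ and $c_{\alpha,i}\in\O_C$ tending to $0$, set
$$\varepsilon\Big(\sum a_I\eta_I+\sum c_{\alpha,i}y_{\alpha,i}\Big)=\sum a_I\{v_I\}+p^{-N}\sum\nolimits_\alpha\Phi_\alpha(u_{c_\alpha}).$$
The last sum converges, since $c_\alpha=(c_{\alpha,i})_i$ tends $p$-adically to $0$. By (\ref{dec}), this bounded additive map extends to a continuous linear map on $\Omega^r_{\log}(Y',\Q)$. The identity $\dlog\Phi_\alpha(u_c)=p^N\sum c_iy_{\alpha,i}$ shows that $\dlog\circ\,\varepsilon$ is the restriction. If $c_i=w_i(a)$, then $u_c=E(a,T)^{p^N}$. So, by (\ref{dlogphi}), $\varepsilon\circ\dlog$ is the restriction on $\Phi(G^r)$, hence everywhere by density. In particular $\varepsilon(\bigwedge_i\dlog f_i)$ is the restriction of $\{f_1,\dots,f_r\}$. The last assertion of (i) follows, because $H^r_{\eet}(Y,\Z_p(r))$ is closed.
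\end{proof}

\subsection{Passage to the limit}
We now prove Theorem~\ref{main}. Any two exhaustions are cofinal in each other, so we may use the one of Lemma~\ref{exh}. By Lemma~\ref{exp}\,(i), the maps of projective systems
$$\dlog:H^r_{\eet}(Y_m,\Z_p(r))\to\Omega^r_{\log}(Y_m,\Z),\qquad\dlog:H^r_{\eet}(Y_m,\Q_p(r))\to\Omega^r_{\log}(Y_m,\Q)$$
have kernels and cokernels with zero transition maps. They induce isomorphisms on $\varprojlim$ and on $\Rlim$. The isomorphisms on $\varprojlim$ are homeomorphisms, their inverses being given by the maps $\varepsilon$. Part (i) now follows from the exact sequence
$$0\to\Rlim_mH^{r-1}_{\eet}(Y_m,\Z_p(r))\to H^r_{\eet}(X,\Z_p(r))\to\varprojlim\nolimits_mH^r_{\eet}(Y_m,\Z_p(r))\to0.$$

For (ii), note that $\Rlim_m\Omega^j(Y_m)=0$ by the density in Lemma~\ref{exh}. Hence $\Rlim_md\Omega^j(Y_m)=0$. By Lemma~\ref{exp}\,(ii), the systems $d\Omega^j(Y_m)$ and $\overline{d\Omega^j(Y_m)}$ have the same $\varprojlim$ and $\Rlim$. Systems of finite dimensional vector spaces have no $\Rlim$, so (\ref{dec}) gives
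$$\Rlim_m\Omega^j_{\log}(Y_m,\Q)=0,\qquad\Rlim_m\Omega^j(Y_m)^{d=0}=0\qquad\text{for all }j.$$
The first equality shows that
$$H^r_{\proet}(X,\Q_p(r))=\varprojlim\nolimits_mH^r_{\eet}(Y_m,\Q_p(r))\simeq\Omega^r_{\log}(X,\Q),$$
where the topology is that of the limit, as in~\cite{CN1}. The second one shows that $\varprojlim_md\Omega^{r-1}(Y_m)=d\Omega^{r-1}(X)$. The quotient of $\Omega^r_{\log}(X,\Q)$ by this subspace is the limit of the finite dimensional spaces $\Omega^r_{\log}(Y_m,\Q)/\overline{d\Omega^{r-1}(Y_m)}$. Equivariance follows from the functoriality of $\dlog$. This proves Theorem~\ref{main}.

\subsection{The open ball}
For $\rho\in C^\times$, let $W_\rho=[\rho]^{-1}W(\O_C)$ and $\hW_\rho=[\rho]^{-1}\hW(\gm_C)$. These are the groups of $p$-typical series $u$ such that $u(\rho T)$ lies in $\O_C[[T]]$ and in $1+T\gm_C\langle T\rangle$, respectively. They depend only on $|\rho|$. Let $\B_\rho$ be the closed ball of radius $|\rho|$ in $\A^n$, let $r\geq1$, and write $|\bk|=\sum k_j$. Over $C$ a symbol does not change when an entry $T_j$ is multiplied by a constant. So, by Theorem~\ref{aff}, the maps $u\mapsto\{u(T^\bk),(T_j)_{j\in J}\}$ give isomorphisms
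$$\Big(\bigoplus\nolimits_{(\bk,J)\in S_r(n)}\hW_{\rho^{|\bk|}}\Big)^\wedge\simeq H^r_{\eet}(\B_\rho,\Z_p(r)),$$
compatible with restriction and with the Galois action.

Let $|\rho|<|\rho'|$ and $d\geq1$. We have $\hW_{\rho'^d}\subset W_{\rho'^d}\subset\hW_{\rho^d}$. Moreover, an element $u\in W_{\rho'^d}$ satisfies $|u-1|\leq|\rho/\rho'|^d$ on the disc of radius $|\rho|^d$. Hence $W_{\rho'^d}\subset p^{N(d)}\hW_{\rho^d}$, with $N(d)\to\infty$ as $d\to\infty$. Since $W(\O_C)$ is $p$-adically complete, the transition map factors as
$$\Big(\bigoplus\hW_{\rho'^{|\bk|}}\Big)^\wedge\to\prod W_{\rho'^{|\bk|}}\to\Big(\bigoplus\hW_{\rho^{|\bk|}}\Big)^\wedge.$$
Thus the projective system of the $H^r_{\eet}(\B_\rho,\Z_p(r))$, for $|\rho|\to1^-$, is pro-isomorphic to that of the products $\prod W_{\rho^{|\bk|}}$. Both $\varprojlim$ and $\Rlim$ commute with products, and $\bigcap_{|\rho|<1}W_\rho=W(\O_C)$. Therefore
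$$\varprojlim\nolimits_\rho H^r_{\eet}(\B_\rho,\Z_p(r))\simeq W(\O_C)^{S_r(n)},\qquad\Rlim_\rho H^r_{\eet}(\B_\rho,\Z_p(r))\simeq P^{S_r(n)}.$$
The second formula is also true for $r=0$. Together with Theorem~\ref{main}\,(i) and (\ref{dlogphi}), this proves Theorem~\ref{ball}.

\end{document}
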